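\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Memory Allocation With No Wasted Space:\\ Two Fragments and Constant Overhead Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An allocator that never moves data can be forced to use $\Omega(M\log M)$ memory on a workload whose live volume never exceeds $M$. Bender et al.\ recently proved that this remains true if each request may be cut into a constant number of fragments. An allocator that moves data but never cuts it can work in memory $M$, but Jin recently proved that its reallocation overhead must then be $\Omega(\log M)$.

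We show that when both abilities are available, both logarithms disappear. We give a deterministic online allocator that uses \emph{exactly} $M$ words of memory, stores every request in at most \emph{two} fragments, and moves $O(1)$ words per requested word, amortized. If only a $\delta$ fraction of the requests may be cut, its overhead is $O(1/\delta)$, and this is optimal for every $\delta\ge 1/\log M$, even among randomized allocators. Without advance knowledge of $M$, the competitive ratio is still exactly $1$, at the price of $O(M\log M)$ additional moves over the entire execution. As part of the proof, we show that requests of power-of-two sizes can be served in a completely full memory with $O(1)$ amortized overhead and no cutting. The best previous bound was logarithmic.
\end{abstract}

\section{Introduction}

A memory allocator receives an online sequence of requests and frees, and must find room for every live request in a one-dimensional array. If the live requests never total more than $M$ words, then one would like an array of $M$ cells to suffice. The obstacle is that frees leave holes, and later requests may not fit in them.

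\paragraph{Classical results: a logarithmic loss in space.}
If requests must be contiguous and can never move, then the optimal amount of memory is $\Theta(M\log M)$. This is due to Robson~\cite{Rob71,Rob74} for deterministic allocators. For randomized allocators it is due to Bender, Conway, Farach-Colton, Koml\'os, Kuszmaul, and Wein~\cite{BCF26}, who sharpened a bound of Luby, Naor, and Orda~\cite{LNO96}.

\paragraph{Two remedies: request fragmentation and reallocation.}
The first way around this bound is to cut requests into separately stored \defn{fragments}. Each fragment needs an entry in an index, so there should be few of them. Bender et al.~\cite{BCF26} determined how much this helps. With $k$ fragments per request, the optimal competitive ratio is $\Theta(\log_{k+1}M)$, even if $M$ is known. With $(1+\delta)$-\emph{aggregate} fragmentation, which limits only the total number of fragments, it is $\Theta(1+\log\delta^{-1})$ if $M$ is known and $\Theta(\log\log M+\log\delta^{-1})$ otherwise.

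The second way is to move requests after they have been placed. The cost of doing so is the \defn{overhead}, which compares the volume moved with the volume requested or freed. If an $\epsilon$ fraction of memory is always empty, then a folklore algorithm has overhead $O(\epsilon^{-1})$. Kuszmaul~\cite{Kus23} obtained expected overhead $O(\log\epsilon^{-1})$ for tiny requests and for power-of-two sizes. For general sizes, Farach-Colton, Kuszmaul, Sheffield, and Westover~\cite{FKSW24} obtained $\widetilde O(\epsilon^{-1/2})$, and Jin~\cite{Jin26} obtained $\widetilde O(\log^4\epsilon^{-1})$. Jin also proved that constant overhead is impossible. If memory may be full, then the expected overhead is $\Omega(\log M)$, and the worst-case overhead of a deterministic allocator is $M^{\Omega(1)}$.

There are thus three resources in play: space, fragments, and data movement. With two fragments per request and no moves, one loses a logarithmic factor in space. With no fragmentation and no spare space, one loses a logarithmic factor in movement. Must some such loss occur in every allocator?

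\paragraph{This paper: optimal space with two fragments and constant overhead.}
We show that the answer is no. Write $M(W)$ for the maximum live volume of a workload $W$, and $A(W)$ for the total size of its requests.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1]$ and $M\in\mathbb N$, there is a deterministic online allocator that serves every workload $W$ with $M(W)\le M$ as follows.
\begin{enumerate}[nosep]
\item It uses only the first $M$ cells of memory.
\item Every live request has at most two fragments, and at most a $\delta$ fraction of the live requests have more than one.
\item It moves $O(\delta^{-1}A(W))$ words in total.
\end{enumerate}
\end{theorem}

There is no assumption on the request sizes and no additive term in the space. Taking $\delta=1$ gives constant overhead, and any word of a request can be located from two addresses and one cut position. Two fragments cannot be reduced to one, by~\cite{Jin26}, and the moves cannot be dispensed with, by~\cite{BCF26}. The dependence on $\delta$ is also tight. By adapting Jin's argument, we find that the optimal amortized overhead under $(1+\delta)$-aggregate fragmentation, in a memory that may be full, is
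\[
\Theta(1/\delta)\qquad\text{for all }\ 1/\log M\le\delta\le 1,
\]
with or without randomization.

We prove two variants of the upper bound. The first is not told $M$. Its memory high-water mark is exactly $M(W)$, and it moves $O(\delta^{-1}A(W)+M(W)\log M(W))$ words. The extra term does not depend on the length of the workload. The second variant has \emph{worst-case} overhead $O(\delta^{-1}\log M)$, which for constant $\delta$ is exponentially better than is possible without fragmentation.

The main component of the proof gives a new result in the usual, unfragmented model as well. If all sizes are powers of two, then they can be kept contiguous and aligned, as in a buddy system, in a completely full memory with $O(1)$ amortized overhead.

Table~\ref{tab:summary} summarizes the bounds. We leave open whether the constant overhead can be made worst-case, and whether it can be achieved with a footprint that follows the current volume rather than its high-water mark.

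\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|l|c|}
\hline
Fragmentation & Memory & Overhead & Reference\\
\hline\hline
None, or 2 per request & $\Theta(M\log M)$ & no moves & \cite{Rob71,BCF26}\\ \hline
None & $M$ & $\Omega(\log M)$ and $\widetilde O(\log^4M)$, expected & \cite{Jin26}\\ \hline
None & $M$ & $M^{\Omega(1)}$, worst case & \cite{Jin26}\\ \hline\hline
2 per request & $M$ & $O(1)$, amortized & Theorem~\ref{thm:main}\\ \hline
2 per request & $M$ & $O(\log M)$, worst case & Theorem~\ref{thm:variants}\\ \hline
$(1+\delta)$-aggregate & $M$ & $O(1/\delta)$, amortized & Theorem~\ref{thm:main}\\ \hline
$(1+\delta)$-aggregate & $M$ & $\Omega(\min\{1/\delta,\log M\})$, amortized & Theorem~\ref{thm:lower}\\ \hline
None, power-of-two sizes & $M$ & $O(1)$, amortized & Corollary~\ref{cor:buddy}\\ \hline
\end{tabular}
\caption{Space and overhead when the live volume is at most a known value $M$.}
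\label{tab:summary}
\end{table}

\paragraph{Related work.}
Our amortized cost measure is the one used for partial compaction~\cite{BP12} and, with linear costs, for cost-oblivious reallocation~\cite{BFF17}. Cutting and moving have been combined before in memory managers for succinct data structures. The technique of Munro~\cite{Mun86} (see also Raman and Rao~\cite{RR03}) stores equal-length records consecutively in a list of pages, and lets a record straddle two pages. It leaves a partly empty page for each record length, so it needs spare memory and records that are small compared to $M$.

Reallocation of aligned blocks has been studied under several names. Fori\v{s}ek et al.~\cite{FKK07} achieve $O(1)$ amortized cost when every moved block costs $1$, regardless of its size. For moved volume, Fekete, Reinhardt, and Scheffer~\cite{FRS17} study aligned squares and bound the overhead of an insertion by the height of the quadtree. The closest result to ours is Kuszmaul's logarithmic bound~\cite{Kus23}, whose allocator is also history independent.

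We use several ideas from earlier work. Filling a hole with a substitute from elsewhere is central to~\cite{FKSW24}, and grouping requests into bundles is central to~\cite{Jin26}. Our zones divide a sorted list into groups of similar volume, so that what belongs to one group fits in the holes of the previous one. This resembles linear grouping~\cite{FL81} and its dynamic versions in bin packing~\cite{BJK14}. The zones are split and merged like the leaves of a B-tree.

\section{Preliminaries}

A \defn{workload} $W$ is a sequence of \defn{operations}, each of which makes a request or frees a live one. A request of size $s\in\mathbb N$ is a string of $s$ words. The maximum total size of the live requests is $M(W)$, their maximum number is $Q(W)$, and the total size of all requests ever made is $A(W)$. Logarithms are base $2$.

After each operation, the allocator must have cut every live request into substrings, called \defn{fragments}, and stored each fragment in order in consecutive cells. No cell holds two words. The \defn{memory high-water mark} is the length of the shortest prefix of memory containing all cells ever used. Following~\cite{BCF26}, an allocator uses \defn{$k$-per-request fragmentation} if no request has more than $k$ fragments, and \defn{$k$-aggregate fragmentation} if there are never more than $kQ(W)$ live fragments. The allocator of Theorem~\ref{thm:main} uses both $2$-per-request and $(1+\delta)$-aggregate fragmentation.

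During an operation, the allocator may change both the cuts and the locations. A word is \defn{moved} if it is live before and after the operation and its address changes. In particular, relocating a short suffix of a request costs only the length of that suffix. The \defn{amortized overhead} on $W$ is
\[
1+\frac{\text{total number of moves}}{A(W)}.
\]
The \defn{worst-case overhead} is the maximum, over operations, of $1$ plus the number of moves divided by the size of the request made or freed. Without fragmentation, this is the cost model of~\cite{FKSW24,Jin26}. As in that model, the moves of one operation are simultaneous,\footnote{They can be performed in place, with one spare register, by following the paths and cycles of the map from old addresses to new ones.} and we do not charge for the allocator's computation or bookkeeping.

\section{Technical Overview}

The upper bound has two independent parts. One uses fragmentation to turn arbitrary requests into blocks whose lengths are powers of two. The other allocates such blocks without fragmentation.

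\subsection{Warmup: Removing Remainders With One Cut per Request}

Concatenate several requests of similar size, and cut the result into a constant number of power-of-two blocks and a short tail. The tails are the problem. We cannot round them up, since there is no spare memory. Cutting each one according to its binary expansion would create too many fragments.

Instead, we use the boundary between two adjacent requests as a \emph{valve}. Let $b$ be a power of two, and let $x$ be a string of length less than $2b$. Write $|x|=u+v$ with $u\in\{0,b\}$ and $0\le v<b$. Evict the $u$ words just left of the boundary and the $v$ words just right of it, and store $x$ in the gap. We are left with at most one block and a string of length less than $b$. The string $x$ was not cut, and the two new cuts lie in different requests.

We now combine the tails in a binary tree. Each node concatenates the strings from its children and passes the result through two valves of its own. The bound on the lengths halves at each level, so recomputing a leaf-to-root path costs a geometric sum.

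\subsection{Allocating Power-of-Two Blocks}

A buddy system~\cite{Kno65} turns large slots into small ones by repeated halving. In a full memory, an update of size $s$ can change the volume that is halved at every smaller size, and so can cost $s\log s$. We would like to convert slots of size $g$ into slots of a much smaller size $h$ in a single \emph{stage}, which also serves all of the sizes in between.

\paragraph{Two kinds of stage.}
A \emph{direct} stage dedicates whole $g$-slots to each intermediate size. This leaves about $g$ unused cells per size. We cannot waste them, so we divide them into $h$-slots and hand them to the next stage. This works if the volume to be handed over is at least about $g\log(g/h)$, which we call the \emph{reserve}.

A \emph{zoned} stage does better when there are many sizes. It sorts the intermediate blocks into zones of volume about $Z$, and fills the holes of each zone with pieces of the next. If the stage receives volume $R$, then only about $R/Z$ sizes need dedicated $g$-slots. The reserve is about $Z+gR/Z$, which is $O(\sqrt{gR})$ for the best $Z$.

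\paragraph{Why the overhead is constant.}
Each stage extends as far as it can, so that the next one receives a volume bounded by a constant times the reserve. We alternate the two kinds. If a direct stage goes from $g$ to $g/2^d$, then the following zoned stage receives volume $O(dg)$ and has reserve
\[
O\Big(\sqrt{dg\cdot g/2^d}\Big)=O(g).
\]
Hence, a constant number of stages below a size $s$, all remaining stages together have volume $O(s)$. An update of size $s$ pays $O(s)$ in each of $O(1)$ stages, and can afford to rebuild the rest.

\section{A Tight Lower Bound for Aggregate Fragmentation}

We begin with the lower bound. It is Jin's argument~\cite{Jin26}, with generically chosen sizes, repeated so that it applies to amortized cost.

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,1]$. Suppose that a (possibly randomized) online allocator uses $(1+\delta)$-aggregate fragmentation and serves every workload with $M(W)\le M$ in $M$ cells. Then on some such workload, its expected amortized overhead is $\Omega(\min\{\delta^{-1},\log M\})$.
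\end{theorem}

\begin{proof}
Let $n=\min\{\lceil\delta^{-1}\rceil-1,\lfloor(\log M)/4\rfloor\}$. The overhead is at least $1$, so we may assume $n\ge3$. Our workloads have $Q(W)=n$. Since $\delta n<1$, every request is contiguous whenever $n$ requests are live.

We first find integers $s_1,\dots,s_n\in[M/(2n),3M/(2n)]$, summing to $M$, such that the sums of any two distinct subsets differ by at least $2$. Choose $s_1,\dots,s_{n-1}$ independently and uniformly from the integers in $[M/n-M/(2n^2),M/n]$, and let $s_n$ be the remainder. Since $M\ge16^n$, there are more than $3^{n+1}$ choices for each. Fix a nonzero $\lambda\in\{-1,0,1\}^n$. The quantity
\[
\sum_i\lambda_is_i=\lambda_nM+\sum_{i<n}(\lambda_i-\lambda_n)s_i
\]
equals $\pm M$ if $\lambda$ is constant. Otherwise it lies in $\{-1,0,1\}$ with probability less than $3^{-n}$. A union bound gives the required sizes.

The workload requests $s_1,\dots,s_n$ and then performs $n$ rounds. A round picks a uniformly random pair $a\ne b$, frees requests $a$ and $b$, and replaces them by requests of sizes $s_a+1$ and $s_b-1$. It then frees these and requests the original sizes again. Thus $A(W)\le7M$.

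Compare the layout at the start of a round with the layout halfway through it. Call a request other than $a,b$ stationary if it has the same position in both. Let $I$ be the maximal interval that contains the old position of $a$ and meets no stationary request. Memory is full at both times, so $I$ is tiled first by a set $X\ni a$ of requests and then by a set $X'$. Therefore
\[
\sum_{i\in X}s_i=\sum_{i\in X'}s_i+\mathbf 1[a\in X']-\mathbf 1[b\in X'].
\]
The choice of sizes forces $X=X'$, and then $b\in X$. So every request between $a$ and $b$ in the first layout has moved. The expected number of these is $(n-2)/3$, and each has size at least $M/(2n)$. Over all rounds, the expected number of moves is at least $(n-2)M/6$. By averaging, some fixed workload attains this bound.
\end{proof}

\section{Upper Bounds for Power-of-Two Sizes}\label{sec:pow2}

Throughout this section, every \emph{size} is a power of two between $1$ and some maximum size $G$, and sums over sizes range over these values. A \defn{block} is an object of some size that must be stored contiguously. For the application in Section~\ref{sec:general}, we let the available memory be a changing collection of disjoint intervals, called \defn{base slots}, each of which also has a size.

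\begin{theorem}\label{thm:blocks}
Fix a constant integer $c\ge1$. Suppose that blocks and base slots are created and destroyed online in steps. Suppose that initially and after each step, for every size $s$, there are at most $c$ base slots of size $s$, and the blocks of size at least $s$ have total size at most that of the base slots of size at least $s$. Let $\Delta_t$ be the total size of the blocks and base slots created or destroyed in step $t$.

Then a deterministic algorithm can keep the blocks at disjoint positions inside the base slots, each at an offset divisible by its size, while relocating blocks of total size $O(\sum_t\Delta_t)$. Another deterministic algorithm relocates total size $O(\Delta_t\log 2G)$ in every step $t$.
\end{theorem}

\begin{corollary}\label{cor:buddy}
Given $M$, a deterministic allocator without fragmentation can serve every workload with power-of-two sizes and $M(W)\le M$ in $M$ cells, with aligned placements and amortized overhead $O(1)$.
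\end{corollary}

\begin{proof}
Divide memory into base slots according to the binary expansion of $M$, largest first. Those of size at least $s$ total $s\lfloor M/s\rfloor$. The live requests of size at least $s$ total a multiple of $s$ that is at most $M$. So Theorem~\ref{thm:blocks} applies with $c=1$.
\end{proof}

\subsection{Reducing to a Counting Game}

A \defn{container} of size $a$ is an interval of length $a$, not yet given an address, that is partitioned into aligned \defn{slots} of sizes smaller than $a$. An \defn{$a\to b$ splitter} is a container of size $a$ whose slots all have size $b$.

In the \defn{container game}, there are $N(s)\ge0$ \defn{orders} of each size $s$. Define
\[
V(s)=sN(s),\qquad R(s)=\sum_{t\ge s}\big(ct-V(t)\big).
\]
Note that $R(s)$ is a multiple of $s$. The state is \defn{feasible} if $R(s)\ge0$ for all $s$. An \defn{update of size $s$} changes $N(s)$ by $\pm1$ and preserves feasibility. The player must maintain a family of containers that is \defn{balanced}, meaning that for every $s$,
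\begin{equation}\label{eq:balance}
N(s)+\#\{\text{containers of size }s\}\ \le\ c+\#\{\text{slots of size $s$ in containers}\}.
\end{equation}
Creating or destroying a container costs its size. Repartitioning a union of slots within a container costs the length of that union. The initial family is free.

\begin{theorem}\label{thm:game}
From any feasible initial state, the container game has a deterministic online strategy whose total cost is at most a constant times the sum of the sizes of the updates.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}, assuming Theorem~\ref{thm:game}]
Let $N(s)$ be the number of blocks of size $s$, plus $c$, minus the number of base slots of size $s$. The hypotheses say that this is a feasible state. Feed each step to the game as a sequence of updates, with the decrements before the increments. This preserves feasibility, and the updates have total size at most $\Delta_t$.

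Call the blocks and containers \emph{items}. By \eqref{eq:balance}, we can match every item to its own slot of the same size, which is either a base slot or a slot in a container. The matching determines all addresses: from an item, pass to the container holding its slot, and repeat. Sizes strictly increase, so this ends at a base slot. Distinct blocks receive disjoint, aligned intervals.

After a step, keep every matched pair whose item and slot both survive, and match the other items to unused slots arbitrarily. Each newly matched item is new or has lost its slot. The total size of these items is therefore at most $\Delta_t$ plus the cost of the step in the game. A surviving block changes address only if it is, or now lies inside, a newly matched item. This proves the first bound.

For the second bound, play the game by keeping exactly $R(s)/s$ splitters $s\to s/2$ for each $s\ge2$. This is balanced, because $N(s)+R(s)/s=c+R(2s)/s$. An update of size $s$ changes each value of $R$ by at most $s$, and so costs $O(s\log 2G)$.
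\end{proof}

It remains to prove Theorem~\ref{thm:game}. We may assume $G\ge2$. We will repeatedly use the inequalities
\begin{equation}\label{eq:room}
R(t)\le R(s)+cs\quad\text{for }t\le s,\qquad\qquad \sum_{t<s}V(t)\le R(s)+cs.
\end{equation}
The first follows from the definition of $R$, and the second from $R(1)\ge0$.

\subsection{Direct and Zoned Stages}

A \defn{stage} has a \defn{source} size $g$ and a \defn{target} size $h<g$. The sizes strictly between them are \defn{interior}. The stage is a family of containers with sizes in $(h,g]$ and slot sizes in $[h,g)$, such that:
\begin{enumerate}[label=(S\arabic*),nosep]
\item exactly $R(g)/g$ of its containers have size $g$;
\item on its own, it satisfies \eqref{eq:balance} with equality at every interior size.
\end{enumerate}
The slots of a stage have the same total size as its containers. Its slots of size $h$ therefore total
\[
R(g)+\sum_{h<s<g}\big(cs-V(s)\big)=R(2h).
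\]
Suppose that $G=g_0>g_1>\dots>g_\ell=1$ and that we have a stage from $g_i$ to $g_{i+1}$ for each $i$. Then their union is balanced. At interior sizes this is (S2), and at each $g_i$ it follows from $N(g_i)+R(g_i)/g_i=c+R(2g_i)/g_i$ and $R(1)\ge0$.

\paragraph{Channels.}
Both kinds of stage specify a set $\Lambda$ of interior sizes, called \defn{channels}, and a \defn{demand} $u(s)$ for each channel, which is a nonnegative multiple of $s$. For each channel we keep a multiple $X(s)$ of $g$ whose \defn{excess} $X(s)-u(s)$ lies in $[0,2g]$. When a channel is opened, or its excess leaves this range, we \defn{reset} $X(s)$ so that the excess lies in $[g/2,3g/2)$. Define
\[
X(h)=R(g)-\sum_{s\in\Lambda}X(s),
\]
and let $X$ and $u$ be zero wherever they have not been defined. The stage contains:
\begin{itemize}[nosep]
\item $X(s)/g$ splitters $g\to s$ for each $s\in\Lambda\cup\{h\}$, called \defn{source splitters};
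\item $c+(X(s)-u(s))/s$ splitters $s\to h$ for each interior $s$, called \defn{drains}.
\end{itemize}
This gives (S1), provided that $X(h)\ge0$. We will ensure this at the end of every update. In the middle of an update, we allow $X(h)$ to be a negative number, and we account for the source splitters by the total absolute change in the values $X(s)$. By the triangle inequality, this bounds their true cost.

\paragraph{Direct stages.}
In a \defn{direct stage}, every interior size is a channel, $u(s)=V(s)$, and there are no further containers. Property (S2) is immediate.

\paragraph{Zoned stages.}
A \defn{zoned stage} has a fixed parameter $Z\ge g$, and is used only while
\begin{equation}\label{eq:Z}
g\,R(g)\le Z^2.
\end{equation}
If $h=g/2$, then it has no channels and no further containers. Otherwise, the orders of interior size are partitioned into $m\ge1$ \defn{zones}. There are \defn{separator} sizes
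\[
g/2=a_1\ge a_2\ge\dots\ge a_m>a_{m+1}=h
\]
such that the orders in zone $z$ have sizes in $[a_{z+1},a_z]$. The \defn{volume} of a zone is the total size of its orders.

To \defn{form zones} from a set of orders lying between two given separators, sort the orders by decreasing size. While more than $12Z$ volume remains, cut off a shortest prefix of volume at least $5Z$. What remains is the last zone. Each new separator is the size of the order that follows it. Since orders are smaller than $Z$, every new zone has volume in $[5Z,12Z]$, unless the total volume is below $5Z$. In that case there is just one new zone. We will allow this case only when the stage has no other zones.

Each zone $z$ has a \defn{strip}, which is an interval of length $L_z$. If the zone is formed with volume $v$, then $L_z$ is the least multiple of $g$ that is at least $v+2Z$. The strip has one aligned slot for each order in the zone. Initially these slots are packed at the left in decreasing order of size, and a pointer marks their end. The rest of the strip, of total length $F_z$, is partitioned into slots of size $a_{z+1}$.

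Divide the strip into pieces of length $a_z$. Each piece is a container of the stage, except that a piece consisting of a single slot is omitted. An omission removes one container and one slot of the same size, so it does not affect (S2). Note that a zone with $a_z=a_{z+1}$ contributes no containers at all. Finally, with $F_0=0$, set
\[
\Lambda=\{a_1,\dots,a_m\},\qquad u(s)=\sum_{z\le m:\ a_z=s}(L_z-F_{z-1}).
\]

We check (S2), counting the omitted pieces. At an interior size $s$, the slots have total size $X(s)+V(s)+\sum_{z:a_z=s}F_{z-1}$. The containers have total size $cs+X(s)-u(s)+\sum_{z:a_z=s}L_z$. The first quantity minus the second is $V(s)-cs$, as required.

Updates of interior size are handled as follows. When an order is deleted, its slot is repartitioned into slots of size $a_{z+1}$. A new order of size $s$ joins any zone with $a_{z+1}\le s\le a_z$. It takes the first aligned interval of length $s$ at or after the pointer, and the pointer advances to the end of that interval, a distance of less than $2s$. The strip thus has room for updates of total size $Z$. When an update would take the total for a zone above $Z$, we instead \defn{rebuild} the zone. That is, we dissolve it and one neighbor (if it has one), apply the update, and form zones from the resulting orders. If there is a neighbor, then these orders have volume at least $7Z$.

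It follows by induction that every zone has volume at most $13Z$, that it has volume at least $4Z$ unless $m=1$, and that $F_z\le4Z$. In particular $L_z\ge F_{z-1}$, so the demands are nonnegative. They are multiples of $s$, since $a_z$ divides both $L_z$ and $F_{z-1}$.

\paragraph{The cost of a stage.}
Let $K=2c+8$. Define the \defn{reserve} of a stage to be
\[
T=\begin{cases}Kg\log(g/h)&\text{for a direct stage,}\\ KZ&\text{for a zoned stage.}\end{cases}
\]
In both cases $T\ge Kg$. Also let $E=\sum_{s\in\Lambda}u(s)-\sum_{h<s<g}V(s)$. If there are zones, then $E=F_m\in[0,4Z]$, and otherwise $E=0$.

\begin{lemma}\label{lem:reserve}
We have $cg+2g|\Lambda|+E\le T$. Consequently, the drains have total size at most $T$, and
\[
R(2h)-T\le X(h)\le R(2h).
\]
If $X(h)\ge0$, then the containers of the stage have total size $O(R(g)+T)$.
\end{lemma}

\begin{proof}
The first claim is clear if there are no zones. Otherwise, \eqref{eq:room} and \eqref{eq:Z} give
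\[
g|\Lambda|\le gm\le g+\frac{g(R(g)+cg)}{4Z}\le\Big(2+\frac c4\Big)Z,
\]
so that $cg+2g|\Lambda|+E\le(c+4+c/2+4)Z\le T$. The drains have total size at most $cg+2g|\Lambda|$. The bounds on $X(h)$ follow from the identity
\[
X(h)=R(2h)-c(g-2h)-E-\sum_{s\in\Lambda}\big(X(s)-u(s)\big).
\]
Finally, the source splitters total $R(g)$. Each strip exceeds the volume of its zone by at most $4Z$, so by \eqref{eq:room} the strips total at most $2(R(g)+cg)+4Z$.
\end{proof}

\begin{lemma}\label{lem:serve}
While its target is fixed, a stage serves an update of size $s$ at amortized cost $O(s)$, and at no cost if $s\le h$.
\end{lemma}

\begin{proof}
An update with $s\le h$ changes nothing in the stage. One with $s\ge g$ changes only $X(h)$, by $s$. An interior update that causes no rebuild changes at most one demand, by $s$. It costs at most $s$ in the strips: either an interval of length $s$ is repartitioned, or $s=a_z$ and at most one piece becomes or ceases to be omitted.

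A rebuild replaces $O(1)$ strips of length $O(Z)$, changes the demands by $O(Z)$ in total, and opens or closes $O(1)$ channels, at a further cost of $O(Z)$. We charge this to the updates of total size more than $Z$ that caused it.

Changing a demand by $x$ costs $O(x)$ in splitters, plus $O(g)$ if it causes a reset. Between consecutive resets of a channel, its demand changes by at least $g/2$, which pays for the additional term.
\end{proof}

The next lemma lets us change the target. It is important that its bound does not involve $V(H)$, which may be very large.

\begin{lemma}\label{lem:retarget}
Consider a stage with target $h$ and reserve $T$. Let $h'<g$ be a different target, let $T'$ be the corresponding reserve, and let $H=\max\{h,h'\}$. Then the target can be changed to $h'$ at cost $O(R(H)+T+T')$.
\end{lemma}

\begin{proof}
Write $C=R(H)+T+T'$. By \eqref{eq:room}, the orders of size less than $H$ have volume $O(C)$.

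\emph{Zones.} Suppose that the stage is zoned. Let $p$ be the last index with $a_p>H$, or $0$ if there is none. Keep the zones of index less than $p-2$ and dissolve the others. Unless $h'=g/2$, form new zones from all orders with sizes in $(h',g)$ that are not in a kept zone. If any zone is kept, then these orders include all of the old zones $p-2$ and $p-1$, so their volume is at least $8Z$.

Consider either the dissolved zones or the new ones. Their orders of size greater than $H$ come from at most three old zones, and so have volume $O(Z)$. Hence only $O(1)$ of these zones have $a_z>H$. At most one has $a_z=H>a_{z+1}$. Those with $a_z=a_{z+1}=H$ contribute no containers. Those with $a_z<H$ have total volume $O(C)$. So the containers created or destroyed in strips have total size $O(C)$, and the demands at sizes greater than $H$ change by $O(Z)$ in total. In a direct stage, these demands do not change.

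\emph{Splitters.} Reset all channels and replace all drains. The drains cost at most $T+T'$, by Lemma~\ref{lem:reserve}. For the source splitters, we bound the change in $X$ in three ranges.

For $s>H$, the value $X(s)$ changes by at most $2g$ more than $u(s)$ does, and it is zero outside the old and new channels. By Lemma~\ref{lem:reserve}, these changes total $O(C)$.

For $s<H$, the values $X(s)$ vanish in the configuration with target $H$. In the other configuration, whose target is $h_0<H$, Lemma~\ref{lem:reserve} and \eqref{eq:room} give $|X(h_0)|\le R(2h_0)+T+T'=O(C)$. A zone with $a_z<H$ holds only orders smaller than $H$, so we also have
\[
\sum_{h_0<s<H}X(s)\le\sum_{s<H}V(s)+E+2g|\Lambda|=O(C).
\]

Finally, $\sum_sX(s)=R(g)$ in both configurations. Hence $X(H)$ also changes by $O(C)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:game}}

We maintain sizes $G=g_0>g_1>\dots>g_\ell=1$, together with a stage $i$ from $g_i$ to $g_{i+1}$ whose reserve is $T_i$. Stage $i$ is direct if $i$ is even. If $i$ is odd, then it is zoned, with parameter
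\[
Z_i=\sqrt{5T_{i-1}g_i}\ \ge\ g_i.
\]
Call stage $i$ \defn{valid} if both of the following hold:
\begin{enumerate}[label=(V\arabic*),nosep]
\item $g_{i+1}=g_i/2$ or $R(2g_{i+1})\ge T_i$;
\item $g_{i+1}=1$ or $R(g_{i+1})\le5T_i$.
\end{enumerate}
Condition (V1) ensures $X(g_{i+1})\ge0$. In the first case this value is $R(g_i)$, and in the second we use Lemma~\ref{lem:reserve}. Condition (V2) for stage $i-1$ ensures \eqref{eq:Z} for a zoned stage $i$. So a chain of valid stages is a balanced family.

\paragraph{Choosing a target.}
Let $T(h)$ be the reserve that a stage with source $g$ would have with target $h$. We choose the largest $h<g$ with $R(h)\le4T(h)$, or $h=1$ if there is none. If $h<g/2$, then $R(2h)>4T(2h)\ge2T(h)$. If $h>1$, then $R(h)\le4T(h)$. Thus the stage is valid, and it remains valid until $R(h)$ or $R(2h)$ has changed by more than $T(h)$. The initial chain is built from the top by applying this rule until the target is $1$.

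\paragraph{Handling an update.}
If all stages are valid for the new values of $R$, then they all serve the update as in Lemma~\ref{lem:serve}. Otherwise, let $i$ be the first invalid stage. Stages $0,\dots,i$ serve the update. We then choose a new target for stage $i$ and switch to it by Lemma~\ref{lem:retarget}. Finally, we destroy all later stages and build the rest of the chain anew. Observe that $g_j$ and $Z_j$ never change during the life of a stage $j$.

The next lemma is the reason for alternating between the two kinds of stage.

\begin{lemma}\label{lem:decay}
In a chain of valid stages, for every index $i$ and size $s$,
\[
\sum_{j\ge i}T_j=O(T_i)\qquad\text{and}\qquad\sum_{j:\ g_{j+1}\le s}\min\{s,T_j\}=O(s).
\]
\end{lemma}

\begin{proof}
If $j$ is odd and $d=\log(g_{j-1}/g_j)$, then
\[
T_j=K\sqrt{5Kd\,2^{-d}}\cdot g_{j-1}=O(g_{j-1}).
\]
If $j\ge2$ is even, then by (V1) either $T_j=Kg_j\le T_{j-1}$, or
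\[
T_j\le R(2g_{j+1})\le R(g_j)+cg_j\le6T_{j-1},
\]
where we used \eqref{eq:room} and (V2) for stage $j-1$. Therefore $T_j=O(T_{j-1})$ for all $j\ge1$, and $T_j=O(g_{j-2})$ for all $j\ge2$.

The sizes $g_j$ decrease geometrically, so the first sum is $T_i+T_{i+1}+O(g_i)=O(T_i)$. In the second sum, the first three terms contribute at most $3s$. Every later term has $g_{j-2}\le s$, so these contribute $O(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Charge each update of size $s$ a sufficiently large constant times
\[
s+\sum_{j:\ g_{j+1}\le s}\min\{s,T_j\},
\]
evaluated on the chain just before the update. By Lemma~\ref{lem:decay}, this is $O(s)$. We show that the charges cover all costs.

First consider the amortized cost $O(s)$ of serving the update in a stage $j$ with $g_{j+1}\le s$. Suppose that $j$ is neither the last stage nor the first invalid one. Then $R(g_{j+1})$ changes by $s$, and lies in $[0,5T_j]$ both before and after. So $s\le5T_j$, and the term for $j$ covers the cost. The term $s$ covers the two exceptional stages.

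Now suppose that stage $i$ changes its target from $h$ to $h'$, and its reserve from $T$ to $T'$. Let $H=\max\{h,h'\}$. We claim that $R(H)+T'=O(T+s)$. If $h'>h$, then $T'\le T$ and $R(h')\le4T'$. If $h'<h$, then $h>1$, so (V2) before the update gives $R(h)\le5T+s$. Moreover $h'<g_i/2$, so the choice of $h'$ and \eqref{eq:room} give $2T'\le R(2h')\le R(h)+ch$. This proves the claim.

By Lemma~\ref{lem:retarget}, changing the target costs $O(T+s)$. By Lemma~\ref{lem:reserve} and (V2), destroying or building a stage $j>i$ costs $O(T_{j-1}+T_j)$. Applying Lemma~\ref{lem:decay} to the old and new chains, these costs total $O(T+T')=O(T+s)$.

The current update pays the $O(s)$ part. Since $h$ was chosen, the updates of size at least $h$, including the current one, have had total size more than $T$. Their terms for stage $i$ therefore sum to at least $T$, and they pay the $O(T)$ part. These terms are used for no other change of target.
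\end{proof}

\section{Upper Bounds for Arbitrary Sizes}\label{sec:general}

We now prove Theorem~\ref{thm:main}, along with the following variants.

\begin{theorem}\label{thm:variants}
For every $\delta\in(0,1]$, there are deterministic online allocators with the fragmentation guarantee of Theorem~\ref{thm:main} and the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Given $M\ge2$, the first serves every workload with $M(W)\le M$ in $M$ cells, with worst-case overhead $O(\delta^{-1}\log M)$.
\item The second is given no information about $W$. It has memory high-water mark exactly $M(W)$, and moves $O(\delta^{-1}A(W)+M(W)\log M(W))$ words.
\end{enumerate}
\end{theorem}

Let $B$ be the least power of two that is at least $16/\delta$. For each power of two $\sigma$, the requests with sizes in $[\sigma,2\sigma)$ form a \defn{class} of \defn{weight} $w=B\sigma$.

\subsection{Turning a Class Into Blocks}

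\begin{lemma}\label{lem:class}
The live words of a class of weight $w$ can be maintained, without padding, as the contents of a set of blocks and one \defn{overflow string}, so that:
\begin{enumerate}[label=(\roman*),nosep]
\item the blocks have power-of-two sizes at most $w$, and the overflow string has length less than $3w$;
\item every request is in at most two contiguous pieces, and at most a $\delta$ fraction are in two;
\item an operation on the class creates and destroys blocks of total size $O(w)$, and all but $O(w)$ words of the class keep both their block and their offset in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=w/8$. Since $B\ge16$, every request in the class has size less than $\beta$.

\emph{Bundles.} Keep the live requests in a list. A new request is appended, and a freed one is replaced by the last in the list. Divide the list into \defn{bundles} $1,\dots,n$ of $B$ consecutive requests, with fewer than $B$ requests left over. We view a bundle as the concatenation of its requests, so its length lies in $[8\beta,16\beta)$. Its first $8\beta$ words form a block, called its \defn{head}. The rest is cut into blocks of size $\beta$ and a \defn{tail} of length less than $\beta$.

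\emph{Valves.} In each head, let $p_1$ be the first boundary between requests at offset at least $\beta$, and let $p_2$ be the first at offset at least $5\beta$. Then $p_1<2\beta$ and $p_2<6\beta$. These are the two \defn{valves} of the bundle.

Let $b=\beta/2^r$ for an integer $r\ge0$, and let $x$ be a string with $|x|<2b$. To pass $x$ through a valve $p$ with parameter $b$, set $u=b$ if $|x|\ge b$, and $u=0$ otherwise. Set $v=|x|-u$. Remove the words at offsets $[p-u,p+v)$ from the head, and store $x$ there. If $u>0$, the words removed from $[p-u,p)$ form a block of size $b$. The words removed from $[p,p+v)$ are the \emph{output}, which has length less than $b$. If $b<1$, then $x$ and the output are empty and nothing happens.

\emph{The tree.} For $r\ge0$ and $1\le q\le n/2^r$, we define a string $y_{r,q}$ of length less than $\beta/2^r$. Let $y_{0,q}$ be the tail of bundle $q$. For $r\ge1$, node $(r,q)$ uses the valves of bundle $(2q-1)2^{r-1}$. Distinct nodes thus use distinct bundles. The node passes the concatenation $y_{r-1,2q-1}\,y_{r-1,2q}$ through the first valve with parameter $\beta/2^{r-1}$. It passes the output through the second valve with parameter $\beta/2^r$. The second output is $y_{r,q}$.

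For each $r$, at most one string $y_{r,q}$ is not consumed by a node. The overflow string is the concatenation of these strings and the leftover requests. Its length is less than $2\beta+2w<3w$. Every word now lies in exactly one block or in the overflow string, which proves (i).

\emph{Cuts.} A string that enters a valve or the overflow string is stored contiguously and is never cut. So the only cuts in a bundle are at most two at offsets in $[0,3\beta)$, at most two in $[4\beta,7\beta)$, and those among $8\beta,9\beta,\dots,15\beta$. The two cuts at a valve are separated by a boundary between requests. Any other two cuts are at least $\beta$ apart. Hence no request is cut twice, and at most $12\le\delta B$ requests in each bundle are cut. This proves (ii).

\emph{Operations.} An operation changes, creates, or removes at most two bundles. Call these \emph{affected}. Node $(r,q)$ depends only on the bundles with indices in $((q-1)2^r,q2^r]$. Call it affected if one of these is. There are at most two affected nodes for each $r$, including any that appear or disappear.

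We destroy and recreate the blocks of the affected bundles and the blocks produced at the affected nodes. These have total size $O(w)+\sum_rO(\beta/2^r)=O(w)$. All other blocks keep their identity. In particular, the head of an unaffected bundle remains the same block even if its contents near the valves change. A word keeps its block and offset unless, before or after the operation, it
\begin{itemize}[nosep]
\item belongs to an affected bundle or to the overflow string,
\item belongs to an input of an affected node, or
\item is removed from a head by an affected node.
\end{itemize}
There are $O(w)+\sum_rO(\beta/2^r)=O(w)$ such words. This proves (iii).
\end{proof}

\subsection{Laying Out Memory}

We must fit the overflow strings and enough base slots into $M$ cells, in such a way that an operation on a light class does not disturb the heavy parts. For each power of two $s$, let $D(s)$ be the total size of all blocks of size at least $s$. Let $P(s)$ be the total length of the overflow strings of the classes of weight at least $s$. Then $D(1)+P(1)$ is the live volume, which is at most $M$. With $M_s=s\lfloor M/s\rfloor$, define
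\[
Y(s)=\max\left\{D(s),\ \ s\left\lfloor\frac{M_s-P(s)-3s}{s}\right\rfloor\right\}.
\]
This is a multiple of $s$, and it is zero for $s>M$.

\begin{lemma}\label{lem:layout}
We have $Y(1)+P(1)\le M$, and $0\le Y(s)-Y(2s)\le10s$ for every $s$.
\end{lemma}

\begin{proof}
Both terms defining $Y(1)$ are at most $M-P(1)$. Next, $D(s)\ge D(2s)$. Also, $M_s\ge M_{2s}$ and $P(s)\le P(2s)+3s$ give
\[
M_s-P(s)-3s\ \ge\ M_{2s}-P(2s)-6s.
\]
The inequality survives rounding the left side down to a multiple of $s$ and the right side down to a multiple of $2s$. So $Y(s)\ge Y(2s)$. Finally, $Y(s)\le Y(1)\le M-P(2s)$, while $Y(2s)\ge M_{2s}-P(2s)-8s\ge M-P(2s)-10s$.
\end{proof}

Lay out memory from left to right in decreasing order of $s$. The \defn{segment} for $s$ consists of $(Y(s)-Y(2s))/s$ base slots of size $s$, followed by the overflow string of the class of weight $s$, if there is one. By Lemma~\ref{lem:layout}, the segments fit in $M$ cells, and the segment for $s$ has length at most $13s$. There are at most $10$ base slots of each size, and those of size at least $s$ total $Y(s)\ge D(s)$. So the hypotheses of Theorem~\ref{thm:blocks} hold, with $c=10$ and with $G$ the largest power of two not exceeding $M$.

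\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain each class by Lemma~\ref{lem:class}, lay out the segments as above, and place the blocks by Theorem~\ref{thm:blocks}. Only $M$ cells are used. Blocks and overflow strings are stored contiguously, so Lemma~\ref{lem:class}(ii) gives the fragmentation guarantee.

Consider an operation on a class of weight $w$. For $s>w$, it changes neither $D(s)$ nor $P(s)$, so the segments for these $s$ stay in place. We lay out the other segments anew. They have total length $O(w)$, both before and after. Together with Lemma~\ref{lem:class}(iii), this shows that the operation is a step with $\Delta_t=O(w)$ in Theorem~\ref{thm:blocks}.

A word moves only if it lies in an overflow string of weight at most $w$, or changes its block or offset, or lies in a relocated block. The first two cases account for $O(w)$ words. By Theorem~\ref{thm:blocks}, the total number of moves is therefore at most a constant times the sum of the weights of all operations. A request of size $x$ takes part in at most two operations, each of weight at most $Bx$. The total is $O(\delta^{-1}A(W))$.
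\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
For (a), use the second algorithm of Theorem~\ref{thm:blocks} in the preceding proof. An operation of weight $w$ then moves $O(w\log M)$ words.

For (b), let $M$ be the largest live volume seen so far. When a request increases this value, we raise $M$ first and then serve the request. No cell outside the first $M(W)$ is ever used.

When $M$ is raised, let $s^*$ be the largest $s$ for which $M_s$ changes. The segments for $s>s^*$ stay in place. So, as long as $G$ is unchanged, the raise costs the same as an operation of weight $s^*$. Each $M_s$ changes at most $M(W)/s$ times, and only if $s\le M(W)$. The values $s^*$ therefore sum to at most $M(W)(1+\log M(W))$.

When $G$ increases, we restart the algorithm of Theorem~\ref{thm:blocks} from the current blocks and the new base slots. This moves at most $M<2G$ words, for a total of $O(M(W))$ over all restarts. Since $M(W)\le A(W)$, the claimed bound follows.
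\end{proof}

\end{document}
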